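\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\title[The telescope conjecture via saturated submodules]{The telescope
conjecture for hereditary rings via saturated submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{ThmA}{Theorem~A}
\newtheorem*{ThmB}{Theorem~B}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}

\renewcommand{\mod}{\operatorname{mod}\nolimits}
\renewcommand{\Im}{\operatorname{Im}\nolimits}
\newcommand{\Mod}{\operatorname{Mod}\nolimits}
\newcommand{\Id}{\operatorname{Id}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
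\newcommand{\lotimes}{\otimes^{\mathbf L}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\T{{\mathcal T}}
\def\bfD{{\mathbf D}}
\def\bbZ{{\mathbb Z}}
\def\bbQ{{\mathbb Q}}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Krause and
\v{S}\v{t}ov\'i\v{c}ek that the derived category of a hereditary ring
satisfies the telescope conjecture. It rests on one elementary
construction, the saturation of a submodule along a ring homomorphism.
The argument shows more generally that the kernel of $-\lotimes_AB$ is
generated by perfect complexes for every ring homomorphism $A\to B$
such that $A$ is hereditary and $\Tor_1^A(B,B)=0$.
\end{abstract}

\maketitle

\section{Introduction}

In this note, we give a short proof of the telescope conjecture for
hereditary rings. Our tool is an analogue of the saturation of a
sublattice of $\bbZ^n$, in which the inclusion $\bbZ\to\bbQ$ is
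replaced by a ring homomorphism that need not be flat.

\smallskip
The conjecture goes back to work of Bousfield and Ravenel on the
localization of spectra \cite{B,Ra}. For a compactly generated
triangulated category, it asks whether compact objects generate the
kernel of every coproduct preserving localization functor. The answer
depends on the category. Krause and \v{S}\v{t}ov\'i\v{c}ek \cite{KS}
settled the case of a right hereditary ring by the following result,
which we reprove in \S\ref{se:tel}:

\begin{ThmA}
Over a hereditary ring $A$, a localizing subcategory of $\bfD(\Mod A)$
is the kernel of a coproduct preserving localization functor if and
only if it is generated by perfect complexes.
\end{ThmA}

The same holds for commutative noetherian rings by a theorem of Neeman
\cite{N}, whereas Keller found a commutative ring for which it fails
\cite{Ke}. Bazzoni and \v{S}\v{t}ov\'i\v{c}ek decided the question for
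commutative rings of weak global dimension at most one \cite{BS}.

The proof in \cite{KS}, reduced to its essentials as in
\cite[Remark~7.2]{KS}, has four steps. One attaches to each module a
5-term approximation sequence for an Ext-orthogonal pair. One shows
that these sequences are unique and commute with filtered colimits.
One writes a module in the kernel as a filtered colimit of finitely
presented modules whose sequences begin with a zero term. Finally, one
decomposes submodules of finitely presented modules, using structure
theorems of Cohn and Albrecht. The extension to t-structures by
Angeleri H\"ugel and Hrbek \cite[Theorem~3.11]{AH} likewise uses
colimits of approximations and this decomposition.

\smallskip
The proof given here needs no approximation sequences, no filtered
colimits, and neither structure theorem. A localization functor as in
Theorem~A yields a ring homomorphism $A\to B$, and we use only one
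property of it, namely that $\Tor_1^A(B,B)$ vanishes. So we prove a
more general statement, in which $A\to B$ need not be an epimorphism:

\begin{ThmB}
Let $A$ be a hereditary ring and $A\to B$ a ring homomorphism such that
$\Tor_1^A(B,B)=0$. Then the kernel of $-\lotimes_AB$ is generated, as a
localizing subcategory of $\bfD(\Mod A)$, by finitely presented modules.
\end{ThmB}

The idea is as follows. Suppose that an inclusion $P\subseteq Q$ of
projective modules becomes invertible over $B$. For a direct summand
$P'$ of $P$, form the \emph{saturation}
$$K=\{k\in Q\mid k\otimes 1\in P'\otimes_AB\}.$$
Then $Q/K$ embeds into a free $B$-module, so $\Tor_1^A(Q/K,B)=0$, and
this forces $P'\subseteq K$ to become invertible over $B$ as well. When
$P'$ is finitely generated, $K$ can be replaced by a finitely generated
summand, and we have found a perfect complex in the kernel. This is
carried out in \S\ref{se:sat}. The last section is not needed for
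Theorems~A and B; it recovers the bijections listed in the introduction
of \cite{KS}.

\smallskip
Some ingredients are borrowed. Restricting to a finitely generated
summand of the relations is an idea from \cite[Lemma~5.2]{KS}, which
adapts \cite[Proposition~2.1]{BET}. Passing the vanishing of
$\Tor_1^A(-,B)$ from $B$ to its submodules is a familiar device. It
occurs in \cite[Lemma~3.5]{BS}, and a related use is made of it in
Jaikin-Zapirain's criterion for Sylvester domains; see
\cite[\S2]{HL}. The three lemmas below are known, and their short
proofs are included. The contribution of this note is the saturation
argument which proves Theorem~\ref{th:sat}.

\section{Saturated submodules}\label{se:sat}

Throughout, $A$ is a (right) \emph{hereditary} ring, so submodules of
projective right $A$-modules are projective. We write $\Mod A$ for the
category of right modules and $\mod A$ for the finitely presented ones.
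Note that $\Tor_n^A(-,-)=0$ for $n>1$.

Given a ring homomorphism $A\to B$, call an $A$-module $X$
\emph{$B$-acyclic} if
$$X\otimes_AB=0=\Tor_1^A(X,B).$$
If $X=Q/P$ with $Q$ projective, this says precisely that
$P\otimes_AB\to Q\otimes_AB$ is bijective.

\begin{thm}\label{th:sat}
Let $A\to B$ be a ring homomorphism such that $\Tor_1^A(B,B)=0$. Then
every $B$-acyclic module is a quotient of a direct sum of finitely
presented $B$-acyclic modules.
\end{thm}

The proof requires one lemma. It is the easy, local form of Albrecht's
theorem on projective modules \cite{Al}.

\begin{lem}\label{le:summand}
Every finite subset of a projective $A$-module $P$ lies in a finitely
generated direct summand of $P$.
\end{lem}
\begin{proof}
Realize $P$ as a direct summand of a free module $F$, and write
$F=F_0\oplus F_1$ where $F_0$ is finitely generated and contains the
given subset. The module $P/(P\cap F_0)$ embeds into $F_1$ and is
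therefore projective. So $P\cap F_0$ is a direct summand of $P$, hence
of $F$, and hence of $F_0$. In particular it is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sat}]
Let $X=Q/P$ be $B$-acyclic, with $Q$ free, and fix $q\in Q$. It suffices
to find a morphism from a finitely presented $B$-acyclic module to $X$
whose image contains $q+P$.

Identify $P\otimes_AB$ with $Q\otimes_AB$ and write
$q\otimes 1=\sum_{i=1}^np_i\otimes b_i$ with $p_i\in P$ and $b_i\in B$.
By Lemma~\ref{le:summand}, the $p_i$ lie in a finitely generated direct
summand $P'$ of $P$. Then $V=P'\otimes_AB$ is a direct summand of the
free $B$-module $Q\otimes_AB$. The saturation
$$K=\{k\in Q\mid k\otimes 1\in V\}$$
is an $A$-submodule of $Q$ that contains $P'$ and $q$.

By construction, $Q/K$ embeds into $(Q\otimes_AB)/V$, and therefore into
a direct sum of copies of $B$. The functor $\Tor_1^A(-,B)$ vanishes on
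this direct sum, and it preserves monomorphisms because $\Tor_2^A=0$.
Thus $\Tor_1^A(Q/K,B)=0$, and so $K\otimes_AB\to Q\otimes_AB$ is
injective. Its image lies in $V$, since $k\otimes b=(k\otimes 1)b$.

The module $K$ is projective. By Lemma~\ref{le:summand}, it has a
finitely generated direct summand $Q'$ containing $P'$ and $q$. In the
sequence
$$P'\otimes_AB\longrightarrow Q'\otimes_AB\longrightarrow
K\otimes_AB\longrightarrow V$$
the composite is the identity and the last two maps are injective.
Hence all three maps are bijective. So the finitely presented module
$Q'/P'$ is $B$-acyclic, and the image of the canonical morphism
$Q'/P'\to Q/P$ contains $q+P$.
\end{proof}

\begin{rem}
The same proof allows us to prescribe finitely many elements of $P$ to
lie in $P'$, and finitely many elements of $Q$ to lie in $Q'$. The pairs
$(P',Q')$ so obtained form a directed system with union $(P,Q)$. Thus
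$X=\varinjlim Q'/P'$; compare \cite[Theorem~5.1]{KS}.
\end{rem}

The next two examples show that both hypotheses of the theorem are
needed.

\begin{exm}
Let $A=\bbZ$ and $B=\bbZ/p$ for a prime $p$, so that
$\Tor_1^A(B,B)\neq 0$. The module $\bbQ$ is $B$-acyclic. A finitely
presented $B$-acyclic module is finite, and so it admits no non-zero
morphism to $\bbQ$.
\end{exm}

\begin{exm}
It is not enough that $A$ be semihereditary. Following \cite{Ke} and
\cite[\S7]{KS}, take for $A$ a valuation domain whose maximal ideal
satisfies $0\neq\mathfrak m=\mathfrak m^2$, and set $B=A/\mathfrak m$.
Then $\Tor_1^A(B,B)\cong\mathfrak m/\mathfrak m^2=0$, and the flat
module $\mathfrak m$ is $B$-acyclic. By Nakayama's lemma, every finitely
presented $B$-acyclic module is zero.
\end{exm}

\section{The telescope conjecture}\label{se:tel}

We now pass to the derived category and deduce Theorems~B and A, in
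this order. Modules are viewed as complexes concentrated in degree zero.

\subsection*{Localizing subcategories}

A full triangulated subcategory of $\bfD(\Mod A)$ is \emph{thick} if it
is closed under direct summands, and \emph{localizing} if it is also
closed under coproducts. The localizing subcategory \emph{generated} by
a class of objects is the smallest one containing it. The \emph{perfect}
complexes are, up to isomorphism, the bounded complexes of finitely
generated projective modules. As $A$ is hereditary, every finitely
presented module is perfect.

\begin{lem}\label{le:formal}
Every $X$ in $\bfD(\Mod A)$ is isomorphic to
$\coprod_{n\in\bbZ}(H^nX)[-n]$. Hence $X$ lies in a given localizing
subcategory if and only if all modules $H^nX$ do.
\end{lem}
\begin{proof}
We may assume that $X$ is a complex of projective modules, with
differential $d$. Each $\Im d^n$ is projective, so
$X^n\cong\Ker d^n\oplus\Im d^n$. Thus $X$ is the direct sum of the
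two-term complexes $\Im d^{n-1}\hookrightarrow\Ker d^n$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The kernel $\C$ of $-\lotimes_AB$ is localizing, and the modules in $\C$
are the $B$-acyclic ones. Let $\C_0\subseteq\C$ be the localizing
subcategory generated by the finitely presented $B$-acyclic modules. By
Lemma~\ref{le:formal}, we need only show that each $B$-acyclic module
$X$ lies in $\C_0$.

Theorem~\ref{th:sat} gives an epimorphism of modules $E_0\to X$ with
$E_0\in\C_0$. Its kernel is again $B$-acyclic. Applying the theorem once
more, we obtain an exact sequence $E_1\to E_0\to X\to 0$ with
$E_1\in\C_0$. The cone of $E_1\to E_0$ lies in $\C_0$, and its
cohomology in degree zero is $X$. So $X\in\C_0$ by
Lemma~\ref{le:formal}.
\end{proof}

\subsection*{Localization functors}

An exact endofunctor $L$ of $\bfD(\Mod A)$ is a \emph{localization
functor} if there is a natural transformation $\eta\colon\Id\to L$ such
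that $L\eta$ is invertible and equals $\eta L$. For a class $\C$ of
complexes, let $\C^\perp$ consist of all $Y$ such that $\Hom(X,Y[n])=0$
for $X\in\C$ and $n\in\bbZ$, and define ${^\perp}\C$ dually. We use the
following formal consequences of the definition; see \cite[\S3]{BIK}.
The kernel and the essential image of $L$ satisfy
$$\Im L=(\Ker L)^\perp\quad\text{and}\quad\Ker L={^\perp}(\Im L),$$
and $\eta_X$ induces a bijection $\Hom(LX,Y)\to\Hom(X,Y)$ whenever
$Y\in\Im L$.

The next lemma is a weak form of the known correspondence with
homological epimorphisms \cite{KS,BS}. The ring $B$ is constructed as in
\cite[Proposition~1.7]{AKL}.

\begin{lem}\label{le:ring}
Let $L$ be a localization functor that preserves coproducts. Then there
is a ring homomorphism $A\to B$ such that $\Tor_1^A(B,B)=0$ and
$\Ker L=\Ker(-\lotimes_AB)$.
\end{lem}
\begin{proof}
Lemma~\ref{le:formal} gives $LA\cong H^0(LA)\oplus Z$ with $H^0Z=0$. The
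summand $Z$ lies in $\Im L$, so $\Hom(LA,Z)\cong\Hom(A,Z)=H^0Z=0$. Thus
$Z=0$, and we may regard $LA$ as a module.

Set $B=\End(LA)$. The functor $L$ induces a ring homomorphism
$A=\End(A)\to B$, which makes $LA$ an $A$-$A$-bimodule. Composition with
$\eta_A$ is a bijection $B\to\Hom(A,LA)=LA$, and it respects the bimodule
structures because $\eta$ is natural.

Let $P$ be a projective module. Since $L$ preserves coproducts and direct
summands, $LP$ is a module and the natural map
$$P\otimes_AB\cong\Hom(A,P)\otimes_ALA\longrightarrow LP,\qquad
f\otimes y\longmapsto (Lf)(y),$$
is bijective; indeed, both claims hold for $P=A$. Now take any module
$M$ and apply $L$ to the triangle given by a projective resolution
$0\to P\to Q\to M\to 0$. This yields
$$H^{-n}(LM)\cong\Tor_n^A(M,B)\quad\text{for all }n\in\bbZ.$$
So the kernels of $L$ and $-\lotimes_AB$ contain the same modules, and
they coincide by Lemma~\ref{le:formal}. Finally, $LB\cong LLA\cong LA$ is
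a module, and therefore $\Tor_1^A(B,B)\cong H^{-1}(LB)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
If a localization functor preserves coproducts, then its kernel is
generated by perfect complexes, by Lemma~\ref{le:ring} and Theorem~B.

The converse is classical and holds over any ring. The localizing
subcategory generated by a set $\T$ of perfect complexes is the kernel of
a localization functor $L$; see \cite[Lemma~1.7]{Ne1992}. The category
$\Im L=\T^\perp$ is closed under coproducts, because $\Hom(T,-)$
preserves them when $T$ is perfect. Given complexes $X_i$, the morphism
$\coprod\eta_{X_i}\colon\coprod X_i\to\coprod LX_i$ thus has its target
in $\Im L$ and its cone in $\Ker L$. So it identifies $\coprod LX_i$ with
$L(\coprod X_i)$.
\end{proof}

\section{Universal localizations and bijections}\label{se:bij}

To finish, we derive the other principal results of \cite{KS}. A full
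subcategory of an abelian category is \emph{wide} if it is closed under
kernels, cokernels, and extensions. Since $A$ is hereditary, a ring
epimorphism $A\to B$ is \emph{homological} precisely when
$\Tor_1^A(B,B)=0$. For a set $\Sigma$ of morphisms between finitely
generated projective modules, the \emph{universal localization}
$A\to A_\Sigma$ is the initial ring homomorphism that makes all of them
invertible. Ring epimorphisms and functors are counted up to isomorphism.

\begin{cor}[Krause--\v{S}\v{t}ov\'i\v{c}ek]\label{co:bij}
The homological epimorphisms starting in a hereditary ring $A$ are
exactly its universal localizations. They correspond bijectively to each
of the following:
\begin{enumerate}
\item the product and coproduct closed wide subcategories of $\Mod A$;
\item the product closed localizing subcategories $\D$ of $\bfD(\Mod A)$;
\item the coproduct preserving localization functors $L$ on
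$\bfD(\Mod A)$;
\item the thick subcategories of $\bfD^b(\mod A)$;
\item the wide subcategories of $\mod A$.
\end{enumerate}
Moreover, the subcategories characterized in Theorem~A are precisely
those of the form ${^\perp}\D$ with $\D$ as in \textup{(2)}.
\end{cor}

Besides Theorems~A and B, the proof uses four standard facts. We
identify $\bfD^b(\mod A)$ with the category of perfect complexes.
\begin{enumerate}
\item[(a)] Sending $A\to B$ to $\Mod B$ is a bijection from the ring
epimorphisms to the full subcategories of $\Mod A$ closed under kernels,
cokernels, products, and coproducts \cite[Theorem~1.2]{GP}. The
subcategory is extension closed if and only if $\Tor_1^A(B,B)=0$
\cite[Theorem~4.8]{S}.
\item[(b)] The map $A\to A_\Sigma$ is a ring epimorphism with
$\Tor_1^A(A_\Sigma,A_\Sigma)=0$, and $\Mod A_\Sigma$ consists of the
modules $M$ such that $\Hom_A(\sigma,M)$ is bijective for all
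$\sigma\in\Sigma$ \cite[Chapter~4]{S}.
\item[(c)] Taking $H^0$ matches the localizing subcategories of
$\bfD(\Mod A)$ with the coproduct closed wide subcategories of $\Mod A$,
and the thick subcategories of $\bfD^b(\mod A)$ with the wide
subcategories of $\mod A$ \cite[Theorems~6.1 and 5.1]{Br}.
\item[(d)] If $\T$ is a thick subcategory of perfect complexes, then
every perfect complex in the localizing subcategory generated by $\T$
lies in $\T$ \cite[Lemma~2.2]{Ne1992}.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{co:bij}]
The homological epimorphisms correspond to (1) by (a). Fact (c) gives
(4)~$\leftrightarrow$~(5), and also (1)~$\leftrightarrow$~(2) because
cohomology commutes with products.

(2) $\leftrightarrow$ (3): For $L$ as in (3), the category $\Im L$ belongs
to (2), and it determines $L$ through the left adjoint of its inclusion.
Conversely, let $\D$ be as in (2), with homological epimorphism $A\to B$.
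The counit $Y\lotimes_AB\to Y$ is invertible for $Y=B$, and hence for all
$Y$ in $\bfD(\Mod B)$. So restriction $\bfD(\Mod B)\to\bfD(\Mod A)$ is
fully faithful, and $L=-\lotimes_AB$ is a coproduct preserving
localization functor. The modules in $\Im L$ are the $B$-modules, and
thus $\Im L=\D$ by Lemma~\ref{le:formal}. Since $\Ker L={^\perp}(\Im L)$,
this also proves the last assertion.

(3) $\leftrightarrow$ (4): A localization functor is determined by its
kernel. So the map $L\mapsto\Ker L\cap\bfD^b(\mod A)$ is injective by
Theorem~A. It is surjective by Theorem~A and (d).

It remains to prove the first assertion. Universal localizations are
homological epimorphisms by (b). Let $A\to B$ be a homological
epimorphism and $L=-\lotimes_AB$. By Theorem~B, there is a set $\Sigma$ of
monomorphisms between finitely generated projective modules whose
cokernels generate $\Ker L$. A module $M$ lies in $\Im L=(\Ker L)^\perp$
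if and only if $\Hom_A(\sigma,M)$ is bijective for all $\sigma\in\Sigma$.
Thus $\Mod B=\Mod A_\Sigma$ by (b), and $A\to B$ is isomorphic to
$A\to A_\Sigma$ by (a).
\end{proof}

\end{document}
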